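\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{The classification of closable semibounded Hankel forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By work of Yafaev and of Berg and Szwarc, the Hankel form of a Hamburger moment sequence $q_n$ is closable in $\ell^2$ if $q_n\to0$, if the sequence is indeterminate, or if it has finite index of determinacy. We prove that there are no other cases. A converse was previously known under Carleman's condition. We then remove the assumption of positivity. Every Hankel matrix which is bounded below is shown to be the sum of a positive and a bounded Hankel matrix. Its form is closable if and only if either $q_n\to0$ or, for some $k$, the $k$th smallest eigenvalue of its finite sections has a positive limit.
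\end{abstract}

\section{Introduction}

In \cite{B:S2} Berg and Szwarc take up a question of Yafaev \cite{Y}: for which sequences $(q_n)_{n\ge0}$ is the Hankel form
\begin{equation}\label{eq:han}
q[g]=q[g,g]=\sum_{n,m\ge0}q_{n+m}g_n\overline{g_m},\quad g\in\mathcal D,
\end{equation}
closable in $\ell^2=\ell^2(\Z_+)$? Here the $q_n$ are real and $\mathcal D$ consists of the finitely supported sequences. Closability is what is needed to associate a self-adjoint operator with a semibounded form.

Both papers deal with non-negative forms. By Hamburger's theorem this means that
\begin{equation}\label{eq:mom}
q_n=\int_{\R}x^n\,dM(x),\quad n\ge0,
\end{equation}
for a positive measure $M$. In this case $q[g]=\|Ag\|_{L^2(M)}^2$, where
\begin{equation}\label{eq:A}
A:\mathcal D\subset\ell^2\to L^2(M),\qquad Ag(x)=\sum_{n\ge0}g_nx^n,
\end{equation}
so $q$ and $A$ are closable at the same time, see \cite[Lemma 2.1]{Y}. Three sufficient conditions are known. The first is from \cite{Y}, and the other two are the main results of \cite{B:S2}. The index of determinacy is recalled in \eqref{eq:ind} below.

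\begin{thm}[Yafaev; Berg and Szwarc]\label{thm:known}
Each of the following conditions implies that $A$ is closable:
\begin{enumerate}
\item[(i)] $M(\R\setminus(-1,1))=0$, or equivalently $q_n\to0$.
\item[(ii)] $M$ is indeterminate.
\item[(iii)] $M$ is determinate and $\ind(M)<\infty$.
\end{enumerate}
\end{thm}

The resulting self-adjoint operators are studied in \cite{B:S3}. Less is known about necessity. It was asserted in \cite{Y} that (i) is necessary, which (ii) and (iii) disprove. In the 2019 preprint of \cite{B:S2} the assertion is recovered when $q_{2n}^{1/2n}=o(n)$, and the authors ask whether this hypothesis is optimal. Yafaev \cite{Y1} weakened it to Carleman's condition $\sum q_{2n}^{-1/2n}=\infty$. This is the strongest earlier converse that we know of, and it is the one used in the recent paper \cite{MLZ} on Helson forms.

Our first result is the converse with no additional hypothesis.

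\begin{thm}\label{thm:pos}
The operator $A$ is closable if and only if one of the conditions (i), (ii), (iii) of Theorem~\ref{thm:known} holds.
\end{thm}

The question of closability makes sense for every semibounded form, that is, whenever
\begin{equation}\label{eq:semi}
q[g]\ge-\gamma\|g\|_{\ell^2}^2,\quad g\in\mathcal D,
\end{equation}
for some $\gamma\ge0$. A semibounded Toeplitz form can be made positive by adding a multiple of the identity, cf.\ \cite{Y2}. This is of no help here, because the identity is not a Hankel matrix, and at the outset there is no measure to work with. We show that a measure can nevertheless be found.

Let $\la_{0,N}\le\dots\le\la_{N,N}$ be the eigenvalues of $Q_N=(q_{n+m})_{0\le n,m\le N}$. For fixed $k$ the numbers $\la_{k,N}$ decrease with $N$, and we put
$$
\la_k=\lim_{N\to\infty}\la_{k,N}\ge-\gamma.
$$

\begin{thm}\label{thm:dec}
Every Hankel form satisfying \eqref{eq:semi} is the sum of a non-negative Hankel form and a bounded Hankel form. More precisely:
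\begin{enumerate}
\item[(a)] If $\la_k>0$ for some $k$, then
$$
q_n=\int x^n\,dM(x)-\int x^n\,d\nu(x),\quad n\ge0,
$$
where $M$ is indeterminate and $\nu$ is a positive measure carried by finitely many points of $(-1,1)$.
\item[(b)] If $\la_k\le0$ for all $k$, then
$$
q_n=\int x^n\,dM(x)+b_n,\quad n\ge0,
$$
where $M$ is determinate with $\ind(M)=\infty$, and the real Hankel matrix $(b_{n+m})$ has norm at most $\gamma$ on $\ell^2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:main}
A Hankel form satisfying \eqref{eq:semi} is closable if and only if either $q_n\to0$ or $\la_k>0$ for some $k$.
\end{thm}

Part (b) of Theorem~\ref{thm:dec} is a one-sided analogue of Nehari's theorem \cite{N}. Its bound is sharp: if $-\gamma$ is the greatest lower bound of $q$, then no bounded form $b\le q$ has norm less than $\gamma$. In case (a) there is no bound at all in terms of $\gamma$, see Example~\ref{ex:nobound}.

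Theorem~\ref{thm:main} also settles the case of sectorial forms with complex entries $q_n$. Such a form is closable exactly when its real part is, see \cite[Chapter VI, \S1]{K}, and the real part is the Hankel form of the sequence $\re q_n$.

We now recall what is needed from the moment problem. All measures on $\R$ called $M$ are positive and have moments of every order; finite support is allowed. The following classical alternative can be found in \cite[Chapters 1 and 2]{Ak}. If $M$ is indeterminate, then for every $R>0$ there is a constant $C_R$ such that
\begin{equation}\label{eq:indet}
\max_{|z|\le R}|p(z)|\le C_R\|p\|_{L^2(M)},\quad p\in\C[z].
\end{equation}
If $M$ is determinate, then
\begin{equation}\label{eq:det}
\inf\{\|p\|_{L^2(M)} : p\in\C[z],\ p(a)=1\}=0,\quad a\in\C\setminus\R.
\end{equation}
(For finite support \eqref{eq:det} is trivial.) The index of determinacy of a determinate measure, introduced by Berg and Dur\'an \cite{B:D}, is
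\begin{equation}\label{eq:ind}
\ind(M)=\sup\{k\ge0 : M_k\text{ is determinate}\},\qquad dM_k=(1+x^2)^k\,dM.
\end{equation}
By \eqref{eq:indet} and \eqref{eq:det}, a measure dominated by a determinate measure is determinate. Hence $\ind(M)=\infty$ means that all the $M_k$ are determinate.

According to \cite{B:D}, the measures of index $k<\infty$ are those obtained by deleting $k+1$ masses from an N-extremal measure, i.e., from an indeterminate measure for which the polynomials are dense in $L^2$. They are therefore discrete and violate Carleman's condition. So Theorem~\ref{thm:pos} contains Yafaev's converse. It also shows that (i) is necessary for every determinate measure whose support has a finite accumulation point, however fast the moments grow, and for every measure obtained by deleting infinitely many masses from an N-extremal one.

The proofs consist in extending the alternative \eqref{eq:indet}, \eqref{eq:det} to the form norm of $q$. For non-negative $q$ this is the $L^2$-norm for the sum of $M$ and the normalized arc length on the unit circle. The closest earlier result in this direction is due to Yuditskii \cite{Yu}: infinite index is preserved when one adds a measure on the real line with an exponential moment. We do not use that theorem, since our perturbation does not live on the line. The link between determinacy and eigenvalues is due to Berg, Chen and Ismail \cite{BCI}, who proved that $M$ is indeterminate if and only if $\la_0>0$.

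\section{Proofs}

We identify $g\in\ell^2$ with the function $\sum g_nz^n$ in the Hardy space $H^2$, so that $\mathcal D=\C[z]$. Let $m$ be the normalized arc length on the unit circle $\T$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms of $L^1(m)$ and $L^2(m)$, and $(\cdot,\cdot)_2$ for the inner product of the latter. Put $p^*(z)=\overline{p(\bar z)}$, and let $L$ be the linear functional on $\C[z]$ with $L(z^n)=q_n$. Then
$$
q[p,r]=L(pr^*),\quad p,r\in\C[z],
$$
and the min-max principle gives
\begin{equation}\label{eq:minmax}
\la_k=\inf_{\substack{V\subset\C[z]\\ \dim V=k+1}}\ \max_{0\ne p\in V}\frac{q[p]}{\|p\|_2^2}.
\end{equation}

Throughout this section \eqref{eq:semi} is assumed. With $\beta=\gamma+1$ we define
$$
\langle p,r\rangle=q[p,r]+\beta(p,r)_2,\qquad \|p\|^2=\langle p,p\rangle\ge\|p\|_2^2.
$$
Let $\mathcal H$ be the completion of $\C[z]$ in this norm. The identity map extends to a contraction $J:\mathcal H\to H^2$, which need not be injective. The form $q$ extends by continuity to $\mathcal H$, and
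\begin{equation}\label{eq:semiH}
q[u]=\|u\|^2-\beta\|Ju\|_2^2\ge-\gamma\|Ju\|_2^2,\quad u\in\mathcal H.
\end{equation}

We say that $q$ is \emph{entire} if for every $R>0$ there is a constant $C_R$ with
\begin{equation}\label{eq:entire}
\max_{|z|\le R}|p(z)|\le C_R\|p\|,\quad p\in\C[z].
\end{equation}
Changing $\gamma$, or adding a bounded real Hankel form to $q$, replaces $\|\cdot\|$ by an equivalent norm. It therefore affects neither closability nor the property of being entire. Finally, let
$$
\Omega=\{a\in\C : |a|>1,\ a\notin\R\}.
$$

\begin{lem}\label{lem:cayley}
There are positive continuous functions $c,K$ on $\Omega$ such that for $a\in\Omega$ and $p\in\C[z]$
\begin{gather}
q[(z-\bar a)p]=q[(z-a)p],\qquad \|(z-\bar a)p\|\le c(a)\|(z-a)p\|,\label{eq:cay}\\
\|p\|\le K(a)\|(z-a)p\|.\label{eq:reg}
\end{gather}
\end{lem}

\begin{proof}
Both sides of the equality are $L((z-a)(z-\bar a)pp^*)$. On $\T$ we have $|z-\bar a|\le\kappa|z-a|$ with $\kappa=(|a|+1)/(|a|-1)$. Hence
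$$
\|(z-\bar a)p\|^2\le q[(z-a)p]+\beta\kappa^2\|(z-a)p\|_2^2\le(1+\beta\kappa^2)\|(z-a)p\|^2,
$$
which gives $c(a)$. Since $(a-\bar a)p=(z-\bar a)p-(z-a)p$, we can take $K(a)=(1+c(a))/|a-\bar a|$.
\end{proof}

The next lemma is the substitute for \eqref{eq:indet} and \eqref{eq:det}. Multiplication by $z$ is not symmetric in $\mathcal H$, but two classical arguments can still be adapted: the constancy of deficiency numbers, and the Volterra-type argument for Jacobi matrices in \cite[\S1.3]{Ak}.

\begin{lem}\label{lem:dich}
If $q$ is not entire, then $(z-a)\C[z]$ is dense in $\mathcal H$ for every $a\in\Omega$.
\end{lem}

\begin{proof}
Let $E$ be the set of $a\in\Omega$ for which $(z-a)\C[z]$ is not dense. This subspace is the kernel of the functional $p\mapsto p(a)$, so $a\in E$ if and only if that functional is bounded for $\|\cdot\|$. We assume $E\ne\emptyset$ and show that $q$ is entire.

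We first prove that $E=\Omega$. Suppose that $a\in E$ and $w\in\Omega\setminus E$. Choose a unit vector $v\perp(z-a)\C[z]$ and polynomials $p_n$ with $(z-w)p_n\to v$. Then
$$
1=\lim_n\langle(z-w)p_n,v\rangle=\lim_n\,(a-w)\langle p_n,v\rangle,
$$
so $|a-w|K(w)\ge1$ by \eqref{eq:reg}. As $K$ is continuous, both $E$ and $\Omega\setminus E$ are open. Moreover $E$ is symmetric about $\R$, because $\|p^*\|=\|p\|$. The two components of $\Omega$ are conjugate to each other, so $E=\Omega$.

We may therefore use the point $a=(\beta+1)i\in E$. For any polynomial $p$ the number $q[zp,p]=L(zpp^*)$ is real, so $|\im\langle zp,p\rangle|\le\beta\|p\|_2^2\le\beta\|p\|^2$. Taking imaginary parts we get
\begin{equation}\label{eq:coerc}
|\langle(z-a)p,p\rangle|\ge\|p\|^2.
\end{equation}
Let $(P_n)$ be an orthonormal basis of $\mathcal H$ consisting of polynomials with $\deg P_n=n$. Then $\sum|P_n(a)|^2<\infty$, since $a\in E$. Define
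$$
Dp(z)=\frac{p(z)-p(a)}{z-a}.
$$
The operator $D$ lowers degrees, so $DP_n\perp P_n$, and \eqref{eq:coerc} yields
$$
\|DP_n\|^2\le|\langle P_n-P_n(a),DP_n\rangle|\le|P_n(a)|\,\|1\|\,\|DP_n\|.
$$
Thus $\sum\|DP_n\|^2<\infty$, and $D$ extends to a Hilbert--Schmidt operator on $\mathcal H$.

This operator has spectral radius zero. Indeed, let $\Pi_N$ be the orthogonal projection onto the polynomials of degree less than $N$, and put $D_1=D\Pi_N$, $D_2=D-D_1$. Then $D_1^N=0$ and $D_2D_1=0$, so
$$
D^k=\sum_{j=0}^{N-1}D_1^jD_2^{k-j},\quad k\ge N.
$$
The spectral radius is therefore at most $\|D_2\|$, which tends to $0$ as $N\to\infty$.

Taylor's formula reads $p(w)=\sum_k(D^kp)(a)(w-a)^k$. If $C$ is the norm of the evaluation at $a$, we obtain
$$
|p(w)|\le C\|p\|\sum_{k=0}^\infty\|D^k\|\,|w-a|^k.
$$
The series has infinite radius of convergence, and \eqref{eq:entire} follows.
\end{proof}

Suppose that $q$ is not entire and let $a\in\Omega$. By Lemma~\ref{lem:dich} and \eqref{eq:cay}, the map $(z-a)p\mapsto(z-\bar a)p$ extends to a bounded operator $U_a$ on all of $\mathcal H$. By continuity,
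\begin{equation}\label{eq:U}
q[U_au]=q[u],\qquad JU_au=\frac{z-\bar a}{z-a}\,Ju,\qquad u\in\mathcal H.
\end{equation}
These operators change the modulus on $\T$ without changing the value of the form. The next two lemmas exploit this. For indeterminate moment sequences the rapid growth of $\la_k$ was found in \cite{B:S1}.

\begin{lem}\label{lem:eig}
If $q$ is entire, then $\la_k>0$ for large $k$ and $\la_k^{1/k}\to\infty$. If $q$ is not entire, then $\la_k\le0$ for all $k$.
\end{lem}

\begin{proof}
Let $q$ be entire and $R>1$. A space of polynomials of dimension $k+1$ contains a polynomial $p$ divisible by $z^k$ with $\|p\|_2=1$. For this $p$,
$$
R^{2k}\le\int_\T|p(R\zeta)|^2\,dm(\zeta)\le C_R^2\,(q[p]+\beta).
$$
By \eqref{eq:minmax}, $\la_k\ge C_R^{-2}R^{2k}-\beta$. Since $R$ is arbitrary, the first claim follows.

Now suppose that $q$ is not entire, and fix $k$ and $\eps>0$. Put $U=U_{2i}$. Let $I$ be a closed arc of $\T$ in the open upper half-plane, and let $\tau>1$ be the minimum of $|(z+2i)/(z-2i)|$ on $I$. The polynomials of degree at most $k$ form a finite-dimensional space, so there is a constant $C$ with $q[p]\le C\int_I|p|^2\,dm$ on this space. Choose $n$ with $\eps\tau^{2n}>C$. By \eqref{eq:U},
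$$
\eps\|JU^np\|_2^2-q[U^np]\ge(\eps\tau^{2n}-C)\int_I|p|^2\,dm>0
$$
for $p\ne0$ of degree at most $k$. So the continuous Hermitian form $\eps\|Ju\|_2^2-q[u]$ has a positive definite Gram matrix on the vectors $U^nz^j$, $0\le j\le k$. This remains true when these vectors are replaced by sufficiently close polynomials. The latter span a space of dimension $k+1$ on which $q[p]\le\eps\|p\|_2^2$. Hence $\la_k\le\eps$.
\end{proof}

\begin{lem}\label{lem:H1}
If $q$ is not entire, then $q[p]\ge-\gamma\|pp^*\|_1$ for all $p\in\C[z]$.
\end{lem}

\begin{proof}
Let $s$ be a polynomial whose zeros $a_1,\dots,a_n$ all lie in $\Omega$. Apply \eqref{eq:semiH} to $u=U_{a_1}\cdots U_{a_n}p$. By \eqref{eq:U} we have $q[u]=q[p]$ and $|Ju|=|s^*p/s|$. Therefore
\begin{equation}\label{eq:weight}
q[p]\ge-\gamma\int_\T\frac{\omega(\bar\zeta)}{\omega(\zeta)}\,|p(\zeta)|^2\,dm(\zeta)
\end{equation}
holds for $\omega=|s|^2$.

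By the Fej\'er--Riesz theorem, every strictly positive trigonometric polynomial is of the form $|s|^2$, where $s$ has no zeros in the closed unit disc. Real zeros of $s$ can be moved into $\Omega$ by an arbitrarily small perturbation. By uniform approximation, \eqref{eq:weight} holds for every strictly positive continuous function $\omega$ on $\T$.

Take $\omega=|p|+\eps$. The integrand is then at most $(|p^*(\zeta)|+\eps)|p(\zeta)|$, and we let $\eps\to0$.
\end{proof}

The last lemma is a simple extension of the theorem of \cite{BCI}, which is the case $k=0$. A different description of the index in terms of the moments is given in \cite{Dy}.

\begin{lem}\label{lem:index}
Let $q_n$ be the moments of $M$. Then $\la_k>0$ if and only if $M_k$ is indeterminate. Consequently, $q$ fails to be entire exactly when $M$ is determinate with $\ind(M)=\infty$.
\end{lem}

\begin{proof}
Let $M_k$ be indeterminate. For $p=(z-i)^kr$ with $r\in\C[z]$, we get from \eqref{eq:indet}
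$$
\|p\|_2\le2^k\|r\|_2\le2^kC_1\|r\|_{L^2(M_k)}=2^kC_1\,q[p]^{1/2}.
$$
Every space of polynomials of dimension $k+1$ contains such a $p\ne0$, so $\la_k>0$.

Let $M_k$ be determinate. Fix distinct non-real points $a_0,\dots,a_k$ with $|a_j|\le1/2$, and let $w_j$ be the polynomials of degree $k$ with $w_j(a_l)=\delta_{jl}$. On $\R$ we have $|w_j(x)|^2\le C(1+x^2)^k$. Given $\eps>0$, we can therefore use \eqref{eq:det} for $M_k$ to find polynomials $r_j$ with $r_j(a_j)=1$ and $\|w_jr_j\|_{L^2(M)}\le\eps$. The $w_jr_j$ span a space of dimension $k+1$. Each $p$ in this space equals $\sum_jp(a_j)w_jr_j$, so
$$
q[p]^{1/2}\le\eps\sum_j|p(a_j)|\le2(k+1)\eps\|p\|_2.
$$
Hence $\la_k=0$. The last assertion now follows from Lemma~\ref{lem:eig}.
\end{proof}

\medskip
\noindent{\it Proof of Theorem~\ref{thm:pos}}

In view of Theorem~\ref{thm:known}, we may assume that $M$ is determinate with $\ind(M)=\infty$, and we must show that closability implies (i). Let $\Gamma$ be the closure of the graph of $A$ in $H^2\oplus L^2(M)$. We shall prove that
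\begin{equation}\label{eq:mul}
(0,f)\in\Gamma\quad\text{for every $f\in L^2(M)$ which vanishes on $(-1,1)$.}
\end{equation}
This suffices: if $A$ is closable, then $\Gamma$ is a graph, so the indicator function of $\R\setminus(-1,1)$ is zero in $L^2(M)$.

Take $\gamma=0$, so that $\|p\|^2=\|p\|_2^2+\|p\|_{L^2(M)}^2$. Let $a\in\Omega$. By Lemmas~\ref{lem:index} and \ref{lem:dich} there are polynomials $p_n$ such that $(z-a)p_n\to1$ both in $H^2$ and in $L^2(M)$. The function $r_a(z)=1/(z-a)$ is bounded on $\T\cup\R$, so $p_n\to r_a$ in both spaces. Thus $(r_a,r_a)\in\Gamma$.

Let $(h,u)$ be orthogonal to $\Gamma$, and consider the finite complex measure $d\sigma=\bar u\,dM$. Then
\begin{equation}\label{eq:cauchy}
\int_\R\frac{d\sigma(x)}{x-a}=-\int_\T\frac{\overline{h(\zeta)}}{\zeta-a}\,dm(\zeta),\quad a\in\Omega.
\end{equation}
The right-hand side is holomorphic for all $|a|>1$. By the Stieltjes--Perron inversion formula, $\sigma$ is therefore carried by $[-1,1]$. (A Cauchy transform is used in a similar way in \cite{MLZ}.) It follows that \eqref{eq:cauchy} holds also for real $a>1$.

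Multiply \eqref{eq:cauchy} by $1-a$ and let $a\downarrow1$. On the closed unit disc the function $(1-a)/(z-a)$ is bounded by $1$ in modulus and converges to the indicator function of $\{1\}$. Since $m(\{1\})=0$, dominated convergence gives $\sigma(\{1\})=0$. In the same way $\sigma(\{-1\})=0$.

We have shown that $u=0$ $M$-a.e.\ outside $(-1,1)$. Each pair $(0,f)$ in \eqref{eq:mul} is therefore orthogonal to $\Gamma^\perp$, and so belongs to $\Gamma$. $\quad\square$

\medskip
\noindent{\it Proof of Theorem~\ref{thm:dec}}

(a) By Lemma~\ref{lem:eig} the form is entire. Put $x_j=1/(j+1)$ and $\nu_n=n\sum_{j=1}^n\delta_{x_j}$. We claim that for some $n$
\begin{equation}\label{eq:claim}
q[p]+\int|p|^2\,d\nu_n\ge\tfrac12\|p\|^2,\quad p\in\C[z].
\end{equation}
If not, there are polynomials $p_n$ with $\|p_n\|=1$ and
$$
1-\beta\|p_n\|_2^2+n\sum_{j=1}^n|p_n(x_j)|^2<\tfrac12.
$$
Then $\beta\|p_n\|_2^2>1/2$, and $|p_n(x_j)|^2<\beta/n$ for $j\le n$. By \eqref{eq:entire} and Montel's theorem, a subsequence converges locally uniformly in $\C$ to an entire function $f$. This function vanishes at every $x_j$, hence identically. But $\beta\|f\|_2^2\ge1/2$, a contradiction.

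Let $\nu=\nu_n$ satisfy \eqref{eq:claim}. The left-hand side of \eqref{eq:claim} is a non-negative Hankel form, so it equals $\|p\|_{L^2(M)}^2$ for some $M$. By \eqref{eq:claim} and \eqref{eq:entire}, $|p(i)|\le\sqrt2\,C_1\|p\|_{L^2(M)}$. Thus \eqref{eq:det} fails, and $M$ is indeterminate.

(b) By Lemma~\ref{lem:eig} the form is not entire. Let $\mathcal P$ be the convex cone of real polynomials which are non-negative on $\R$. These are exactly the polynomials $pp^*$, so Lemma~\ref{lem:H1} says that $L(h)\ge-\gamma\|h\|_1$ for $h\in\mathcal P$. Define
$$
\rho(f)=\inf_{h\in\mathcal P}\bigl(L(h)+\gamma\|f-h\|_1\bigr),\quad f\in\R[z].
$$
Then $-\gamma\|f\|_1\le\rho(f)\le\gamma\|f\|_1$. The functional $\rho$ is sublinear, and $\rho\le L$ on $\mathcal P$. By the Hahn--Banach theorem there is a real linear functional $B\le\rho$ on $\R[z]$. It satisfies
$$
|B(f)|\le\gamma\|f\|_1,\quad f\in\R[z],\qquad\quad B(h)\le L(h),\quad h\in\mathcal P.
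$$
Put $b_n=B(z^n)$. The corresponding Hankel form is $b[p]=B(pp^*)$, and
$$
|b[p]|\le\gamma\|pp^*\|_1\le\gamma\|p\|_2^2.
$$
As $b$ is Hermitian, its norm is at most $\gamma$. The Hankel form $q-b$ is non-negative, so $q_n-b_n$ are the moments of a measure $M$. Since $b$ is bounded, $q-b$ is not entire. By Lemma~\ref{lem:index}, $M$ is determinate with infinite index. $\quad\square$

\medskip
\noindent{\it Proof of Theorem~\ref{thm:main}}

Suppose that $\la_k>0$ for some $k$, and use Theorem~\ref{thm:dec}(a). The form $\int|p|^2\,d\nu$ is bounded on $H^2$, and the form of $M$ is closable by Theorem~\ref{thm:known}(ii). Hence $q$ is closable.

Suppose that $\la_k\le0$ for all $k$, and use Theorem~\ref{thm:dec}(b). The form $q$ is closable if and only if the form $q-b$ of $M$ is closable. Since $M$ is determinate with infinite index, Theorem~\ref{thm:pos} shows that this happens if and only if $q_n-b_n\to0$. Finally $(b_n)\in\ell^2$, because it is a column of a bounded matrix. So the last condition is equivalent to $q_n\to0$. $\quad\square$

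\section{Additional results}

Theorem~\ref{thm:main} has a spectral interpretation. If $\la_k>0$ for some $k$, then $\la_k\to\infty$ by Lemma~\ref{lem:eig}. As $\mathcal D$ is a form core, \eqref{eq:minmax} shows that the associated self-adjoint operator has compact resolvent and eigenvalues $\la_k$. Thus a closable Hankel form satisfying \eqref{eq:semi}, whose entries do not tend to zero, always has discrete spectrum, and its eigenvalues grow faster than any geometric sequence.

We next describe how closability fails in the remaining case. Let $\chi$ be the indicator function of $(-1,1)$. For $g\in H^2$ we write $\chi g$ for the function on $\R$ which equals $g$ on $(-1,1)$ and $0$ elsewhere. When $M$ is concentrated on $(-1,1)$, the following theorem is Yafaev's description of $\overline A$ in \cite{Y}, of which other proofs are given in \cite{B:S3} and \cite{MLZ}.

\begin{thm}\label{thm:graph}
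Let $M$ be determinate with $\ind(M)=\infty$. The closure of the graph of $A$ is
$$
\Gamma=\{(g,f)\in H^2\oplus L^2(M) : f=g\ \text{ $M$-a.e.\ on }(-1,1)\}.
$$
\end{thm}

\begin{proof}
Convergence in $H^2$ implies pointwise convergence on $(-1,1)$, which gives the inclusion $\subset$. For the converse it is enough, by \eqref{eq:mul}, to show that $(g,\chi g)\in\Gamma$ whenever $g\in H^2$ and $\chi g\in L^2(M)$.

For polynomials this follows from \eqref{eq:mul}. It then follows for $g\in H^\infty$, because the Fej\'er means of $g$ converge to $g$ in $H^2$ and pointwise boundedly in the open disc.

For general $g$, let $\varphi_n$ be the outer function with $|\varphi_n|=\min(1,n/|g|)$ on $\T$ and $\varphi_n(0)>0$. Then $\varphi_ng\in H^\infty$, $|\varphi_n|\le1$, and
$$
\varphi_n(0)=\exp\Bigl(-\int_\T\log^+(|g|/n)\,dm\Bigr)\to1.
$$
Hence $\|1-\varphi_n\|_2^2\le2-2\varphi_n(0)\to0$, so $\varphi_n\to1$ in measure on $\T$ and pointwise in the open disc. By dominated convergence, $(\varphi_ng,\chi\varphi_ng)\to(g,\chi g)$ in $H^2\oplus L^2(M)$.
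\end{proof}

Simon \cite{S} showed that a non-negative form has a largest closable minorant, called its regular part. For a semibounded Hankel form this minorant is again a Hankel form. In case (a) of Theorem~\ref{thm:dec} it is $q$ itself, and in case (b) it is as follows.

\begin{thm}\label{thm:regular}
Let $q$, $M$ and $b$ be as in Theorem~\ref{thm:dec}(b). The largest closable form $t\le q$ on $\mathcal D$ which is bounded below is
$$
q_{\rm reg}[p]=b[p]+\int_{(-1,1)}|p|^2\,dM.
$$
\end{thm}

\begin{proof}
We have $q_{\rm reg}\le q$, and $q_{\rm reg}$ is closable by Theorem~\ref{thm:known}(i). Let $t\le q$ be closable and bounded below, and let $p\in\C[z]$. By Theorem~\ref{thm:graph} there are polynomials $p_n$ with $p_n\to p$ in $H^2$ and $p_n\to\chi p$ in $L^2(M)$. Then $q[p_n-p_l]\to0$ as $n,l\to\infty$, and therefore also $t[p_n-p_l]\to0$. Since $t$ is closable,
$$
t[p]=\lim_nt[p_n]\le\lim_nq[p_n]=q_{\rm reg}[p].
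$$
\end{proof}

Our final example shows that the norm estimate in Theorem~\ref{thm:dec}(b) does not extend to all semibounded forms, even with a larger constant.

\begin{ex}\label{ex:nobound}
For every $T>0$ there is a Hankel form $q$ satisfying \eqref{eq:semi} with $\gamma=1$, such that every bounded real Hankel form $b\le q$ has norm greater than $T$.
\end{ex}

To see this, note that $\|(1-z^2)^n\|_2^2=\binom{2n}{n}$ and that $|1+z^2|^2=4-|1-z^2|^2$ on $\T$. Hence
$$
\|(1+z^2)(1-z^2)^n\|_2^2=4\binom{2n}{n}-\binom{2n+2}{n+1}=\frac{2}{n+1}\,\|(1-z^2)^n\|_2^2.
$$
Take $n$ large, separate the zeros slightly, and normalize. This gives an even real polynomial $g$ of degree $2n$, with $2n$ simple real zeros, such that
$$
\|g\|_2=1,\qquad\|(1+z^2)g\|_2<\frac1{2T}.
$$
On the polynomials of degree at most $4n+2$ choose a linear functional $L_0$, real on real polynomials, with
$$
L_0(g^2)=-\tfrac12,\qquad L_0(zg^2)=L_0(z^2g^2)=0.
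$$
For $t>0$ put $L(f)=L_0(f)+t\sum_{g(x)=0}f(x)$.

Consider the polynomials $p$ of degree at most $2n+1$. The non-negative form $\sum_{g(x)=0}|p(x)|^2$ vanishes only for $p=(\alpha_0+\alpha_1z)g$. By parity $g\perp zg$ in $H^2$, so for such $p\ne0$
$$
L_0(pp^*)+\|p\|_2^2=\tfrac12|\alpha_0|^2+|\alpha_1|^2>0.
$$
By compactness of the unit sphere, $L(pp^*)+\|p\|_2^2$ is positive definite on the polynomials of degree at most $2n+1$ once $t$ is large. Fix such a $t$ and put $q_j=L(z^j)$ for $j\le4n+2$. For $N=2n+2,2n+3,\dots$ in turn, put $q_{2N-1}=0$ and choose $q_{2N}$ so large that $Q_N+I$ is positive definite. This is possible because $q_{2N}$ occurs only in the last diagonal entry. The resulting form satisfies \eqref{eq:semi} with $\gamma=1$.

Let $b\le q$ be a bounded real Hankel form. The Hankel structure gives
$$
b[(1+z^2)g,g]=b[(z-i)g]\le q[(z-i)g]=L((1+z^2)g^2)=-\tfrac12.
$$
Thus $\tfrac12\le\|b\|\,\|(1+z^2)g\|_2$, and $\|b\|>T$.

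\end{document}
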